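\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\g}{\gamma}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[A short proof of interior singularity and branching]{A short proof of
interior singularity and branching of sub-Riemannian geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rossi, Schiavoni Piazza and Socionovo found polynomial sub-Riemannian structures
on $\R^3$ with minimizing geodesics that branch and are not smooth at an interior
point. We give a short, self-contained proof of their theorem. A competitor is
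parametrized so that it is never faster than the candidate curve. One integration
by parts and the Cauchy--Schwarz and H\"older inequalities then show that the two
curves coincide. The argument also gives uniqueness, and it allows the straight
part of the geodesics to have any prescribed length.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a connected smooth manifold, equipped with a bracket-generating
distribution $\Delta$ and a metric $g$ on $\Delta$. An absolutely continuous curve
$\eta$ is \emph{horizontal} if $\dot\eta\in\Delta$ almost everywhere, and its
length is then
\[
   L(\eta):=\int \sqrt{g(\dot\eta,\dot\eta)}\,dt .
\]
We call $\eta$ a \emph{length-minimizer} if no horizontal curve with the same
endpoints is shorter, and a \emph{minimizing geodesic} if it also has unit speed.
By the Pontryagin Maximum Principle, a minimizing geodesic is \emph{normal} or
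\emph{abnormal}, possibly both, and normal geodesics are smooth
\cite[Ch.~4]{ABB}. Those that are not normal are called \emph{strictly abnormal}.
This note is about the minimality of a family of strictly abnormal curves that
answered two questions on such geodesics.

\subsection{Regularity of geodesics}
Strictly abnormal minimizers were discovered by Montgomery \cite{Mon}, and Liu and
Sussmann \cite{LS} proved the local minimality of a large class of smooth abnormal
curves in rank two. Minimizers have no corners \cite{HL}, but they can fail to be
smooth. The first example, due to Chitour, Jean, Monti, Rifford, Sacchelli,
Sigalotti and Socionovo \cite{CJM}, is singular at an endpoint. Rossi, Schiavoni
Piazza and Socionovo \cite{RSS} showed that it can be prolonged through that
endpoint, which places the singularity in the interior. More recently, Cavallucci,
Le Donne and Nicolussi Golo \cite{CLN1,CLN2} constructed, in higher dimension,
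minimizers whose velocity has any prescribed H\"older exponent in $(0,1)$.

\subsection{Branching of geodesics}
Two minimizing geodesics \emph{branch} if they agree on a non-trivial initial
interval and separate immediately after it. Mietton and Rizzi \cite{MR} showed that
normal geodesics can branch in smooth structures, although they cannot in
real-analytic ones. The curves of \cite{RSS} were the first branching minimizers in
a real-analytic structure. For later examples, see \cite{RST,CLN2}.

\subsection{The main results}
Fix an odd integer $b\geq5$, and set $q:=b/2$ and $P(x):=x_1^2-x_2^b$. Let $\M$ be
$\R^3$ with the sub-Riemannian structure whose orthonormal frame is
\[
   X_1:=\partial_{x_1},\qquad X_2:=\partial_{x_2}+P(x)^2\,\partial_{x_3}.
\]
Define the horizontal curve
\[
   \g(t):=
   \begin{cases}
      \big(0,\,t,\,\frac{t^{2b+1}}{2b+1}\big), & t<0,\\[2pt]
      (t^q,\,t,\,0), & t\geq0,
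   \end{cases}
\]
and its mirror image $\bar\g:=(-\g_1,\g_2,\g_3)$. We write $\g_{s,\e}$ and
$\bar\g_{s,\e}$ for their restrictions to $[-s,\e]$.

\begin{theorem}\label{thm:main}
For every $s\geq0$ there is $\e_0=\e_0(b,s)>0$ such that, for all $0<\e<\e_0$, each
of the curves $\g_{s,\e}$ and $\bar\g_{s,\e}$ is, up to reparametrization, the
unique length-minimizer in $\M$ between its endpoints.
\end{theorem}

The main theorem of \cite{RSS}, Theorem~1.1 there, asserts minimality for some
$s,\e>0$, and is therefore contained in Theorem~\ref{thm:main}. The case $s=0$ is
the minimality theorem of \cite{CJM}. Neither result is used in our proof. For
completeness, we also derive the two consequences stated in
\cite[Thms.~1.2 and~1.3]{RSS}.

\begin{theorem}\label{thm:branch}
The real-analytic manifold $\M$ contains two strictly abnormal minimizing geodesics
that branch. At the branching time they are of class $C^{(b-1)/2}$ and not of class
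$C^{(b+1)/2}$.
\end{theorem}

\begin{theorem}\label{thm:lift}
The free Carnot group of rank $2$ and step $2b+1$ contains two minimizing geodesics
that branch and are not smooth at the branching time.
\end{theorem}

\subsection{Comparison with earlier proofs}
We know of three approaches to statements like Theorem~\ref{thm:main}. The original
one \cite{CJM,RSS} assumes that a different minimizer exists and studies its loops
through the normal equation and the Gauss--Bonnet formula; the proof in \cite{RSS}
also takes the theorem of \cite{CJM} as an input. Boarotto, Paddeu and Socionovo
\cite{BPS} recover the earlier non-smooth examples from a general minimality
criterion, which rests on a detailed analysis of the variations of the length and
of the end-point map.

The third approach is the shortest and the closest to ours. It is the method of
approximate calibrations of \cite{CLN1,CLN2}, and the introduction of \cite{CLN1}
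gives such a calibration for the analogue of $\M$ with $b=4$. For each competitor
one builds a potential, with a multiplier and a cut-off that depend on the maximum
$\mu$ of $|P|$ along that competitor. One then bounds the horizontal gradient of
the potential, balances the resulting gain against the loss caused by the cut-off,
and treats the case $\mu=0$ separately.

Our proof needs no potential, cut-off or multiplier. We parametrize the competitor
on $[-s,\e]$ with speed at most that of $\g$, and compare the two curves at equal
times. The second derivative of $\g$ then enters as a fixed function of time, and a
single application of H\"older's inequality takes care of the singular point. This
is Lemma~\ref{lem:dev}, which is the new step.

The other ingredients are not new. Lemma~\ref{lem:LS} is a version of the argument
of Liu and Sussmann \cite{LS}, and the bound on the maximum of a Lipschitz function
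used there is also used in \cite{CJM,CLN1} and \cite[Lem.~2.7]{CLN2}. Comparing
controls in $L^2$ is a classical tool for smooth abnormal curves, see \cite{AS} and
\cite[Ch.~12]{ABB}. Our function $R$ is a variant of the function $\widetilde P$ of
\cite{RSS}. The lift to a Carnot group is standard, cf.\ \cite{RSS,CLN1}.

\subsection{Further directions}
The proof depends on the convergence of $\int_0^\e t^{q-3}\,dt$, that is, on $b>4$.
As written, it does not reach the borderline exponent $b=4$ considered in
\cite{CLN1}; for non-minimality results below this threshold, see \cite{Soc}. It
would be interesting to know whether the same comparison at equal times applies to
the less regular curves of \cite{CLN2}.

\subsection{Structure of the paper}
In Section~\ref{sec:prelim} we pass to plane curves and attach two numbers to a
competitor. The number $E$ is the squared $L^2$ distance between its control and
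that of $\g$, and the number $I$ measures how far it strays from the projections of
$\g$ and $\bar\g$. In Section~\ref{sec:LS}, the constraint on the third coordinate
gives $I\lesssim E^3$. In Section~\ref{sec:dev}, the bound on the speed gives
$E^3\lesssim\e^{b-4}I$. Hence $E=0$ for small $\e$, and Theorem~\ref{thm:main}
follows in Section~\ref{sec:proof}. Section~\ref{sec:cons} contains the proofs of
Theorems~\ref{thm:branch} and~\ref{thm:lift}.

\section{Preliminaries and reduction to the plane}\label{sec:prelim}

An absolutely continuous curve $\eta$ in $\R^3$ is horizontal exactly when
$\dot\eta_3=P(\eta)^2\dot\eta_2$ almost everywhere. Its length equals the Euclidean
length of its projection $(\eta_1,\eta_2)$, which we also denote by $L$. The
projection of $\g$ is
\[
   \sigma(t):=(f(t),t),\qquad\text{where}\quad f(t):=\max\{t,0\}^q .
\]
Since $q>2$, the function $f$ is of class $C^2$, and $f,f',f''\geq0$. Define
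$R:\R^2\to[0,\infty)$ by
\begin{equation}\label{eq:R}
   R(x)^2:=P(x)^2-f(-x_2)^4=\big(x_1^2-f(x_2)^2\big)^2+2x_1^2f(-x_2)^2 .
\end{equation}
The two expressions agree: both equal $P(x)^2$ if $x_2\geq0$ and, as $b$ is odd,
both equal $x_1^4+2x_1^2|x_2|^b$ if $x_2<0$. The second one shows that $R$ vanishes
along $\sigma$ and that $R$ is the Euclidean norm of a $C^1$ map $\R^2\to\R^2$. In
particular, $R$ is locally Lipschitz.

\begin{notation}\label{not}
Fix $s\geq0$ and set $\rho:=2s+2$. Let $\Lambda\geq1$ be a Lipschitz constant both
for $f$ on $[-\rho,\rho]$ and for $R$ on the disc $\{|x|\leq\rho\}$. From now on,
$J:=[-s,\e]$, where $\e>0$ satisfies
\begin{equation}\label{eq:eps}
   12\,b^3\Lambda\,\e^{q-2}<1 .
\end{equation}
Then $\e<1$ and $\Lambda f'(\e)=q\Lambda\e^{q-1}\leq\frac12$. Consequently,
$|\dot\sigma|\leq2$ on $J$ and $L(\sigma|_J)\leq s+\e+\e^q\leq s+2$.
\end{notation}

\begin{definition}\label{def:comp}
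A \emph{competitor} is a Lipschitz curve $\w:J\to\R^2$ such that
\begin{enumerate}
   \item[(i)] $\w(-s)=\sigma(-s)$ and $\w(\e)=\sigma(\e)$;
   \item[(ii)] $|\dot\w|\leq|\dot\sigma|$ almost everywhere;
   \item[(iii)] $\int_J R(\w)^2\,\dot\w_2\,dt=0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:red}
Let $\eta$ be a horizontal curve from $\g(-s)$ to $\g(\e)$ with
$L(\eta)\leq L(\g_{s,\e})$. Then $\eta$ can be reparametrized on $J$ so that its
projection $\w$ is a competitor.
\end{lemma}

\begin{proof}
Let $c:=L(\eta)/L(\g_{s,\e})\in(0,1]$. Parametrize $\eta$ by arc-length and compose
it with the map $t\mapsto c\,L(\sigma|_{[-s,t]})$. Then $|\dot\w|=c|\dot\sigma|$, so
(i) and (ii) hold. By \eqref{eq:R} and the horizontality of $\eta$,
\[
   \int_J R(\w)^2\dot\w_2\,dt
   =\int_J\dot\eta_3\,dt-\int_J f(-\w_2)^4\dot\w_2\,dt
   =\big(\g_3(\e)-\g_3(-s)\big)-\int_{-s}^0y^{2b}\,dy=0 . \qedhere
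\]
\end{proof}

Given a competitor $\w$, we write
\[
   \w(t)=\big(f(t)+u(t),\,t+v(t)\big),\qquad r(t):=R(\w(t)),
\]
and we set
\[
   E:=\int_J(\dot u^2+\dot v^2)\,dt,\qquad I:=\int_J r^2\,dt .
\]
By (i), the functions $u$, $v$ and $r$ vanish at both ends of $J$. By (i) and (ii),
the curve $\w$ is $2$-Lipschitz and satisfies $|\w|\leq s+L(\sigma|_J)\leq\rho$.
Hence $r$ is $2\Lambda$-Lipschitz.

\section{A cubic Liu--Sussmann lemma}\label{sec:LS}

We first use the constraint on the third coordinate.

\begin{lemma}\label{lem:LS}
Every competitor satisfies $I\leq36\Lambda^2E^3$.
\end{lemma}

\begin{proof}
We may assume that $I>0$. Let $\beta:=\max_J r$. For $t\in J$ we have
$r(t)^3=3\int_{-s}^t r^2\dot r\,d\tau\leq6\Lambda I$, so that
$\beta^3\leq6\Lambda I$. Since $\dot\w_2=1+\dot v$, condition (iii) and the
Cauchy--Schwarz inequality give
\[
   I=-\int_J r^2\dot v\,dt\leq\beta\,I^{1/2}E^{1/2}.
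\]
Thus $I\leq\beta^2E$, and therefore $I^3\leq\beta^6E^3\leq36\Lambda^2I^2E^3$.
\end{proof}

\section{Estimate of the deviation of a competitor}\label{sec:dev}

The bound on the speed yields the reverse inequality, with a small constant.

\begin{lemma}\label{lem:dev}
Every competitor satisfies $E^3\leq4b^6\e^{b-4}I$.
\end{lemma}

\begin{proof}
Set $u_+:=\max\{u,0\}$ and $A:=\int_0^\e f''u_+\,dt\geq0$. Condition (ii) reads
$(f'+\dot u)^2+(1+\dot v)^2\leq (f')^2+1$, that is,
\[
   \tfrac12(\dot u^2+\dot v^2)+\dot v+f'\dot u\leq0 .
\]
Integrating over $[-s,t]$, with an integration by parts in the last term, we get
\begin{equation}\label{eq:key}
   \frac12\int_{-s}^t(\dot u^2+\dot v^2)\,d\tau+v(t)+f'(t)u(t)
   \leq\int_{-s}^tf''u\,d\tau\leq A,\qquad t\in J.
\end{equation}
For $t=\e$, this gives $E\leq2A$. To estimate $A$, we claim that
\begin{equation}\label{eq:point}
   u_+(t)\leq\Lambda A+t^{-q/3}\,r(t)^{2/3},\qquad t\in(0,\e].
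\end{equation}
Fix such a $t$. We may assume that $\delta:=u(t)-\Lambda A$ is positive. Then
$u(t)>0$, and \eqref{eq:key} gives $v(t)\leq A$. Since $f$ is non-decreasing and
$\Lambda$-Lipschitz on $[-\rho,\rho]$, it follows that
$f(\w_2(t))\leq f(t)+\Lambda A$. Hence, at time $t$,
\[
   \w_1-f(\w_2)\geq\delta
   \qquad\text{and}\qquad
   \w_1+f(\w_2)\geq t^q+u\geq\max\{t^q,\delta\}.
\]
By \eqref{eq:R}, $r^2\geq(\w_1-f(\w_2))^2(\w_1+f(\w_2))^2\geq\delta^3t^q$, which
proves \eqref{eq:point}.

Now multiply \eqref{eq:point} by $f''(t)\leq q^2t^{q-2}$ and integrate over
$(0,\e]$. By H\"older's inequality with exponents $3/2$ and $3$,
\[
   A\leq\Lambda f'(\e)A+q^2\int_0^\e t^{\frac23(q-3)}\,r^{2/3}\,dt
    \leq\frac A2+q^2\Big(\int_0^\e t^{q-3}\,dt\Big)^{2/3}I^{1/3}.
\]
The last integral is at most $2\e^{q-2}$, because $q-2\geq\frac12$. We conclude that
$E\leq2A\leq b^2(2\e^{q-2})^{2/3}I^{1/3}$, and the lemma follows by taking cubes.
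\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $\e_0:=(12b^3\Lambda)^{-1/(q-2)}$, so that \eqref{eq:eps} holds for all
$0<\e<\e_0$. Let $\eta$ be a horizontal curve from $\g(-s)$ to $\g(\e)$ with
$L(\eta)\leq L(\g_{s,\e})$, parametrized as in Lemma~\ref{lem:red}. Applying
Lemmas~\ref{lem:dev} and~\ref{lem:LS} to its projection $\w$, we obtain
\[
   E^3\leq4b^6\e^{b-4}I\leq\big(12\,b^3\Lambda\,\e^{q-2}\big)^2E^3 .
\]
By \eqref{eq:eps}, this forces $E=0$, and so $\w=\sigma|_J$. A horizontal curve is
determined by its projection and its initial point, hence $\eta=\g_{s,\e}$. Thus
$\g_{s,\e}$ is the unique length-minimizer between its endpoints, up to
reparametrization.

The reflection $(x_1,x_2,x_3)\mapsto(-x_1,x_2,x_3)$ sends $X_1$ to $-X_1$ and
preserves $X_2$. It is therefore an isometry of $\M$, and it maps $\g_{s,\e}$ to
$\bar\g_{s,\e}$. This completes the proof of Theorem~\ref{thm:main}. \qed

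\section{Proofs of Theorems \ref{thm:branch} and \ref{thm:lift}}\label{sec:cons}

Fix $s>0$ and $0<\e<\e_0(b,s)$. Let $\Gamma,\bar\Gamma:[0,T]\to\M$ be the
arc-length parametrizations of $\g_{s,\e}$ and $\bar\g_{s,\e}$. They are minimizing
geodesics by Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:branch}]
The two curves agree on $[0,s]$, and $\Gamma_1=-\bar\Gamma_1>0$ on $(s,T]$, so they
branch at time $s$. Let $k:=(b-1)/2$. The curve $\g$ is of class $C^k$ and its speed
never vanishes, so $\Gamma$ is of class $C^k$. Suppose that $\Gamma$ were of class
$C^{k+1}$ near $s$. Since $\dot\Gamma_2(s)=1$, the function
$f=\Gamma_1\circ\Gamma_2^{-1}$ would be of class $C^{k+1}$ near $0$, which is false.
The same applies to $\bar\Gamma$. As normal geodesics are smooth, both curves are
strictly abnormal.
\end{proof}

For the lift we use the integration theorem for Lie algebra actions
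\cite[Thm.~20.16]{Lee}. It states that, if $G$ is a simply connected Lie group and
$\theta$ is a homomorphism from its Lie algebra to the smooth vector fields on a
manifold, with every field in the image complete, then $\theta$ is the infinitesimal
generator of a smooth right action of $G$.

\begin{proof}[Proof of Theorem \ref{thm:lift}]
By induction, a bracket of $X_1,X_2$ of length $j\geq2$ has the form
$p(x_1,x_2)\partial_{x_3}$, where $p$ is a polynomial of degree at most $2b+1-j$. So
$X_1,X_2$ generate a nilpotent Lie algebra of step at most $2b+1$. Its elements have
the form $a_1\partial_{x_1}+a_2\partial_{x_2}+p(x_1,x_2)\partial_{x_3}$ with
$a_1,a_2\in\R$, and are therefore complete.

Let $G$ be the free Carnot group of rank $2$ and step $2b+1$, with orthonormal
left-invariant generators $Y_1,Y_2$. The assignment $Y_i\mapsto X_i$ extends to a
homomorphism of Lie algebras, and thus defines a right action of $G$ on $\R^3$. The
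smooth map $\Phi:G\to\R^3$, $\Phi(h):=\g(-s)\cdot h$, satisfies
$d\Phi(Y_i)=X_i\circ\Phi$. Hence it maps horizontal curves to horizontal curves with
the same control, and in particular with the same length.

Let $\Psi$ and $\bar\Psi$ be the horizontal curves in $G$ that start at the identity
and have the controls of $\Gamma$ and $\bar\Gamma$. Then $\Phi\circ\Psi=\Gamma$ and
$\Phi\circ\bar\Psi=\bar\Gamma$. A shorter curve with the endpoints of $\Psi$ would
be mapped to a curve that contradicts the minimality of $\Gamma$. So $\Psi$, and
likewise $\bar\Psi$, is a minimizing geodesic. The two curves agree on $[0,s]$,
where their controls agree. They differ on $(s,T]$ and are not smooth at $s$,
because the same is true of their images under $\Phi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB}
A.~Agrachev, D.~Barilari and U.~Boscain,
\emph{A Comprehensive Introduction to Sub-Riemannian Geometry},
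Cambridge Stud. Adv. Math. 181, Cambridge University Press, 2020.

\bibitem{AS}
A.~Agrachev and A.~Sarychev,
Strong minimality of abnormal geodesics for $2$-distributions,
\emph{J. Dynam. Control Systems} 1 (1995), 139--176.

\bibitem{BPS}
F.~Boarotto, N.~Paddeu and A.~Socionovo,
Necessary and sufficient conditions for length-minimality of strongly $C^1$ isolated
strictly abnormal curves, arXiv:2612.45262.

\bibitem{CLN1}
N.~Cavallucci, E.~Le Donne and S.~Nicolussi Golo,
Carnot geodesics with H\"older controls, arXiv:2610.38481.

\bibitem{CLN2}
N.~Cavallucci, E.~Le Donne and S.~Nicolussi Golo,
Carnot geodesics with arbitrarily small H\"older exponents, arXiv:2612.24841.

\bibitem{CJM}
Y.~Chitour, F.~Jean, R.~Monti, L.~Rifford, L.~Sacchelli, M.~Sigalotti and
A.~Socionovo,
Not all sub-Riemannian minimizing geodesics are smooth, arXiv:2501.18920.

\bibitem{HL}
E.~Hakavuori and E.~Le Donne,
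Non-minimality of corners in subriemannian geometry,
\emph{Invent. Math.} 206 (2016), 693--704.

\bibitem{Lee}
J.~M.~Lee,
\emph{Introduction to Smooth Manifolds}, 2nd ed.,
Grad. Texts in Math. 218, Springer, 2013.

\bibitem{LS}
W.~Liu and H.~J.~Sussmann,
Shortest paths for sub-Riemannian metrics on rank-two distributions,
\emph{Mem. Amer. Math. Soc.} 118 (1995), no.~564.

\bibitem{MR}
T.~Mietton and L.~Rizzi,
Branching geodesics in sub-Riemannian geometry,
\emph{Geom. Funct. Anal.} 30 (2020), 1139--1151.

\bibitem{Mon}
R.~Montgomery,
Abnormal minimizers,
\emph{SIAM J. Control Optim.} 32 (1994), 1605--1620.

\bibitem{RST}
L.~Rizzi, M.~Sigalotti and N.~Tedesco,
Branching of regular abnormal geodesics in sub-Riemannian manifolds of rank two,
arXiv:2607.29315.

\bibitem{RSS}
T.~Rossi, A.~J.~A.~Schiavoni Piazza and A.~Socionovo,
Interior singularity and branching of geodesics in real-analytic sub-Riemannian
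manifolds, arXiv:2603.23068.

\bibitem{Soc}
A.~Socionovo,
Sharp regularity of sub-Riemannian length-minimizing curves, arXiv:2502.00403.

\end{thebibliography}

\end{document}
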